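\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\ds}{\operatorname{ds}}

\title{Determinants for all Dirichlet characters modulo $2^k$
of binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\sl Abstract: We apply an arbitrary Dirichlet character modulo $2^k$ to
the symmetric Pascal matrix and give a product formula for the leading
minors. For three characters, these minors were known to be signed powers
of $3$. For every other character, we prove that almost all of them have a
large prime factor and that there is no $LU$ decomposition into recurrence
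matrices.}
\footnote{Math. Class: 05A10, 11B65, 11B85, 11C20, 11D61. Keywords:
binomial coefficient, Dirichlet character, determinant, recurrence matrix,
unit equation}

\section{Introduction}

Given a Dirichlet character $\chi$ modulo a power of $2$, let $M$ be the
infinite matrix with coefficients $M_{s,t}=\chi(\binom{s+t}{s})$,
$s,t\geq 0$, and let $M(n)$ be its leading $n\times n$ submatrix. This
paper computes $\det M(n)$ for all $\chi$ and studies the prime divisors
of these determinants.

Three cases are known. Bacher and Chapman \cite{BC} treated the principal
character $\chi_2$, for which $\det M(n)=\pm1$. The main theorem of
Bacher's paper \cite{B} evaluates $\det M(n)\in\pm3^{\mathbb N}$ for the
non-principal character $\chi_B$ modulo $4$. The same paper gives a similar
formula for the character $\chi_J$ modulo $8$ with $\chi_J(\pm1)=1$ and
$\chi_J(\pm3)=-1$. Its proofs exhibit an $LU$ decomposition of $M$ in the
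algebra of recurrence matrices. Bacher suggests that no such decomposition
exists for the fourth character $\tilde\chi=\chi_B\chi_J$ modulo $8$, and
that the modulus $16$ brings no further examples. We confirm both
suggestions and settle the question for all moduli $2^k$.

The later papers \cite{H,Me} concern Pascal matrices modulo $2$, and
\cite{SU} gives digit recursions for a different family of determinants.
We know of no earlier evaluation of $\det M(n)$ for $\tilde\chi$ or for a
character of conductor $2^k\geq16$.

Our proofs use three classical ingredients. The first is that binomial
coefficients modulo prime powers are governed by blocks of consecutive
digits \cite{DW,Gr}. The second is the Fortuin--Kasteleyn expansion
\cite{FK}; see \cite{SS} for its relation to powers of generating
functions. The third is the finiteness theorem for unit equations
\cite{E,ESS}.

Section \ref{secmain} states the results.

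Section \ref{secschur} proves the product formula by computing Schur
complements in a commutative algebra of fixed dimension.

Section \ref{sec8} solves the resulting recursion modulo $8$.

Section \ref{secdigit} shows that, outside the three known cases, the
recursion remembers a digit at an arbitrarily large distance.

Section \ref{secprimes} deduces the theorem on prime divisors.

Section \ref{secrec} contains the applications to recurrence matrices.

\section{Main results}\label{secmain}

We write $n=\sum_i\nu_i(n)2^i$ for the binary expansion of $n$ and put
$\ds(n)=\sum_i\nu_i(n)$. The notation $s\perp t$ means that
$\nu_i(s)\nu_i(t)=0$ for all $i$. By Lucas's theorem, this holds exactly
when $\binom{s+t}{s}$ is odd. Throughout, $\chi$ is a character modulo
$2^k$. Enlarging the modulus if necessary, we assume $k\geq3$, and we set
$r=k-1$.

\subsection{A product formula}

Define the roots of unity
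$$F(n)=\chi\left(\frac{n!}{\prod_i((2^i)!)^{\nu_i(n)}}\right),\qquad
\omega(n)=\frac{(-1)^{\ds(n)}}{F(n)^2}
\prod_{i\geq0}\chi\left(\binom{2^{i+1}-1}{2^i}\right)^{2\nu_i(n)}.$$
For a real character, $\omega(n)=(-1)^{\ds(n)}$.

Let $\B$ be the commutative $\mathbb C$-algebra with generators
$y_1,\dots,y_{2^r-1}$ and relations $y_hy_{h'}=0$ whenever $h\not\perp h'$.
We put $y_0=1$. The dimension of $\B$ is the $k$-th Bell number, which is
$5$ for $k=3$ and $15$ for $k=4$. An element $f$ is invertible if its
constant term $\kappa(f)$ is non-zero. We then denote by $\xi(f)$ and
$\eta(f)$ the coefficients of $y_{2^{r-1}}$ and $y_{2^{r-2}}$ in
$f/\kappa(f)$.

For $i\geq1$ and $0\leq h<2^r$, put
$\beta_i(h)=\overline\chi\bigl(\binom{2^i+\lfloor2^{i-r}h\rfloor}{2^i}\bigr)$.
The formulae
$$\varphi_i(y_h)=\frac{y_{2h}+y_{2h+1}}{1+y_1},\qquad
\varphi_i(y_{2^{r-1}+h})=
x\,\frac{\beta_i(2h)y_{2h}+\beta_i(2h+1)y_{2h+1}}{1+y_1}$$
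for $0\leq h<2^{r-1}$ respect the relations. They thus define a
homomorphism $\varphi_i:\B\to\B[x]/(x^2)$. We define linear maps
$P,R_i:\B\to\B$ and rational maps $T_{i,0},T_{i,1}$ by
$$(1+y_1)\varphi_i(f)=Pf+xR_if,\qquad T_{i,0}f=R_if,\qquad
T_{i,1}f=-\frac{(Pf)^2}{R_if}\ .$$
Finally, let
$f_*=\sum_{h=0}^{2^r-1}\overline\chi\bigl((-1)^h\binom{2^r-1}{h}\bigr)y_h$.
For $i,m\geq0$, choose $l\geq r$ with $m<2^l$ and set
$$f_{i,m}=T_{i+1,\nu_0(m)}T_{i+2,\nu_1(m)}\cdots T_{i+l,\nu_{l-1}(m)}f_*,
\qquad c_i(m)=\frac{\xi(f_{i,m})}{\xi(f_{i,0})}\ .$$

\begin{thm}\label{thmdet}
The numbers $c_i(m)$ are well defined, non-zero and independent of $l$.
For $i\geq r-1$ they are also independent of $i$. We have
$$\det M(n)=\prod_{s=0}^{n-1}\omega(s)\ \prod_{i\geq0}
c_i\left(\lfloor n/2^{i+1}\rfloor\right)^{\|n\|_i},$$
where $\|n\|_i$ is the distance from $n$ to the nearest multiple of
$2^{i+1}$.
\end{thm}

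Since $c_i(0)=1$, the second product has at most $\log_2n$ non-trivial
factors. A single pass through the digits of $n$ yields all the numbers
$c_i$ involved, using $O(\log n)$ operations in $\B$. The formula also
shows that $\det M(n)$ never vanishes and that $\det M(2^a)$ is a root of
unity.

\subsection{The characters modulo $8$}

Define rational numbers $w(m)$, all with odd numerator and denominator, by
$$w(0)=1,\qquad w(2m)=\frac{2}{w(m)}-1,\qquad w(2m+1)=\frac{6}{w(m)}+3\ .$$

\begin{thm}\label{thm8}
For the characters modulo $8$, the factors in Theorem \ref{thmdet} are as
follows, where $\nu_j=\nu_j(m)$:
$$\begin{array}{|c|c|c|c|c|}
\hline
&\chi_2&\chi_B&\chi_J&\tilde\chi\\
\hline
c_0(m)&1&(-3)^{\nu_0}&(-3)^{\nu_0+\nu_1}&(-3)^{\nu_1}\\
c_i(m),\ i\geq1&1&(-3)^{\nu_0}&(-3)^{\nu_1}&(-3)^{\nu_1-\nu_0}w(m)\\
\hline
\end{array}$$
\end{thm}

The first three columns recover the evaluations of \cite{BC,B}. The last
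one gives, for $n=1,\dots,16$, the determinants
$$1,\,-1,\,1,\,1,\,-9,\,-9,\,-9,\,1,\,7,\,-49,\,63,\,81,\,297,\,-121,\,33,\,1.$$

\subsection{Prime divisors}

Let $\mathcal P$ be a finite set of prime numbers. We call a non-zero
algebraic integer {\it $\mathcal P$-smooth} if all prime factors of its
norm belong to $\mathcal P$.

\begin{thm}\label{thmprimes}
Let $\chi\notin\{\chi_2,\chi_B,\chi_J\}$ be a Dirichlet character modulo a
power of $2$. For every finite set $\mathcal P$ of primes, there are
$C,\delta>0$ such that
$$\#\{1\leq n\leq X\ :\ \det M(n)\text{ is $\mathcal P$-smooth}\}
\leq CX^{1-\delta}\qquad\text{for all }X\geq1.$$
\end{thm}

The set being counted is always infinite, since it contains the powers
of $2$.

\subsection{Recurrence matrices}

Consider sequences $(X[a])_{a\geq0}$ of complex matrices of size
$2^a\times2^a$. Replacing every $X[a]$ by a fixed one of the four corner
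blocks of $X[a+1]$ defines four {\it shift maps}. Following \cite{B}, a
sequence is a {\it recurrence matrix} if it lies in a finite-dimensional
space which is stable under the shift maps. Recurrence matrices form an
algebra $\mathcal R$. We identify an infinite matrix with the sequence of
its leading submatrices of size $2^a$.

By Theorem \ref{thmdet}, we can write $M=LU=LDL^T$ with $L$ lower
triangular unipotent, $U$ upper triangular and $D$ diagonal.

\begin{thm}\label{thmrec}
For every Dirichlet character $\chi$ modulo a power of $2$, both $M$ and
$(M(2^a)^{-1})_{a\geq0}$ belong to $\mathcal R$. Moreover, the following
are equivalent:

(i) $\chi\in\{\chi_2,\chi_B,\chi_J\}$.

(ii) Only finitely many prime ideals divide some $\det M(n)$.

(iii) All of $L,D,U$ belong to $\mathcal R$.

(iv) At least one of $L,D,U$ belongs to $\mathcal R$.
\end{thm}

The implications from (i) to the other assertions are due to \cite{BC,B}.

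\begin{rem}
Our proof gives no numerical values for $C$ and $\delta$. Characters modulo
powers of odd primes are not treated here.
\end{rem}

\section{Schur complements}\label{secschur}

Let $K$ be the field generated by the values of $\chi$. It has a unique
prime above $2$. We denote its valuation ring by $\OO$, a uniformiser by
$\pi$ and the valuation by $v$, with $v(\pi)=1$. The residue field is
$\mathbb F_2$, so all non-zero values of $\chi$ are $\equiv1\pmod\pi$. We
extend $\chi$ to $2$-adic units.

By the definition of $F$, we have $F(2^i)=1$ and
\begin{equation}\label{eqMF}
M_{s,t}=\frac{F(s+t)}{F(s)F(t)}\ \text{ if }s\perp t,\qquad
M_{s,t}=0\ \text{ otherwise.}
\end{equation}

\begin{lem}\label{lembinom}
Let $i\geq1$, $0\leq s<2^i$ and $h=\lfloor2^{r-i}s\rfloor$. Then
$F(s)/F(2^i+s)=\beta_i(h)$. If $i\geq r$, then $\beta_i=\beta_r$ and
$\chi\bigl((-1)^s\binom{2^i-1}{s}\bigr)=\chi\bigl((-1)^h\binom{2^r-1}{h}\bigr)$.
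\end{lem}

\noindent{\bf Proof} We have
$F(s)/F(2^i+s)=\overline\chi(\binom{2^i+s}{s})$, which settles the case
$i\leq r$. For $i>r$, write
$$\binom{2^i+s}{s}=\prod_{j=1}^s\left(1+\frac{2^i}{j}\right),\qquad
(-1)^s\binom{2^i-1}{s}=\prod_{j=1}^s\left(1-\frac{2^i}{j}\right).$$
The factors with $2^{i-r}\nmid j$ are $\equiv1\pmod{2^k}$. The remaining
factors give $\prod_{j=1}^h(1\pm2^r/j)$.\hfill$\Box$

\medskip
We write $R$ and $T_\nu$ for the maps $R_i$ and $T_{i,\nu}$ with $i\geq r$.

\subsection{Square-zero variables}

Let $A_a=\mathbb C[x_0,\dots,x_{a-1}]/(x_0^2,\dots,x_{a-1}^2)$, with basis
$x^s=\prod_ix_i^{\nu_i(s)}$, $0\leq s<2^a$. We again write $\kappa$ for the
constant term. For $u\in A_a$, let $H(u)$ be the symmetric matrix whose
entry $(s,t)$ is the coefficient of $x^{2^a-1}$ in $ux^sx^t$. Then
$H(u)=\Pi\Mult(u)$, where $\Mult(u)$ is the matrix of multiplication by $u$
and $\Pi$ is the antidiagonal permutation matrix.

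Write $u=u'+x_{a-1}u''$ with $u',u''\in A_{a-1}$. If $u''$ is invertible,
put
$$S_0u=u'',\qquad S_1u=-u'^2/u''.$$
Since $H(u')H(u'')^{-1}H(u')=H(u'^2/u'')$, we have
\begin{equation}\label{eqschur}
H(u)=\begin{pmatrix}H(u'')&H(u')\\H(u')&0\end{pmatrix}
=\begin{pmatrix}1&0\\N&1\end{pmatrix}
\begin{pmatrix}H(S_0u)&0\\0&H(S_1u)\end{pmatrix}
\begin{pmatrix}1&N^T\\0&1\end{pmatrix}
\end{equation}
with $N=H(u')H(u'')^{-1}=\Mult(u'/u'')^T$.

We apply this to
$$u_a=\sum_{s<2^a}W_a(s)x^s,\qquad W_a(s)=\frac{F(2^a-1-s)}{F(2^a-1)}\ .$$
If $\Phi$ is the diagonal matrix with entries $F(s)$, then (\ref{eqMF})
reads
\begin{equation}\label{eqMH}
M(2^a)=F(2^a-1)\,\Phi^{-1}H(u_a)\Phi^{-1}.
\end{equation}
We also have $S_0u_{i+1}=\lambda_iu_i$, where
$$\lambda_i=\frac{F(2^i-1)}{F(2^{i+1}-1)}
=\overline\chi\left(\binom{2^{i+1}-1}{2^i}\right).$$
By Lemma \ref{lembinom}, $\lambda_i$ has a constant value $\lambda$ for
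$i\geq r$.

\begin{prop}\label{proppivot}
Let $n<2^a$ and $\epsilon_i=(-1)^{\nu_i(n)}$. The elements $u^{(a)}=u_a$
and $u^{(i)}=S_{\nu_i(n)}u^{(i+1)}\in A_i$ are well defined, and their
constant terms are units of $\OO$. All $M(n)$ are invertible, and
$d(n)=\det M(n+1)/\det M(n)$ is given by
$$d(n)=\frac{F(2^a-1)}{F(n)^2}\prod_{i<a}\epsilon_i\theta_i^{\epsilon_i},
\qquad\theta_i=\frac{\kappa(S_0u^{(i+1)})}{\kappa(u^{(i+1)})}\ .$$
\end{prop}

\noindent{\bf Proof} If $u\in A_{i+1}$ has coefficients in $\OO$ and
$u\equiv\prod_{j\leq i}(1+x_j)\pmod\pi$, then $u',u''$ and $S_1u$ are all
congruent to $\prod_{j<i}(1+x_j)$. This applies to $u_a$ and proves the
first assertion. Iterating (\ref{eqschur}) gives an $LDL^T$ decomposition
of $H(u_a)$ whose diagonal entry of index $n$ is $u^{(0)}$. We conclude by
(\ref{eqMH}) and by
$\kappa(u^{(i)})=\epsilon_i\theta_i^{\epsilon_i}\kappa(u^{(i+1)})$.
\hfill$\Box$

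\subsection{Reduction to a fixed dimension}

For $i\geq1$ and $0\leq h<2^r$, put
$$E_{i,h}=\sum_{s<2^i,\ \lfloor2^{r-i}s\rfloor=h}
\frac{\chi(-1)^s}{F(s)}\,x^s\in A_i\ .$$
The constant term of $E_{i,h}$ is $1$ for $h=0$ and $0$ otherwise. If
$\nu_j(h)=1$, then $E_{i,h}$ is a multiple of $x_{i-r+j}$, or is zero when
$i-r+j<0$. Hence $y_h\mapsto E_{i,h}/E_{i,0}$ defines a homomorphism
$\iota_i:\B\to A_i$. We set $\Lambda_i(f)=E_{i,0}\,\iota_i(f)$.

\begin{prop}\label{propLambda}
(i) $\Lambda_i$ preserves constant terms. For $1\leq j\leq\min(i,r)$, the
coefficient of $x_{i-j}$ in $\Lambda_i(f)$ is that of $y_{2^{r-j}}$ in $f$,
multiplied by $\chi(-1)$ if $j=i$.

(ii) $\Lambda_{i+1}(f)=\Lambda_i(Pf)+x_i\Lambda_i(R_if)$. Consequently
$S_\nu\Lambda_{i+1}=\Lambda_iT_{i,\nu}$, one side being defined whenever
the other is.

(iii) $\Lambda_a(f_*)=u_a$ for $a\geq r$, and $Rf_*=\lambda f_*$.
\end{prop}

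\noindent{\bf Proof} Assertion (i) follows by inspecting the terms of
degree at most $1$. For $h<2^{r-1}$, Lemma \ref{lembinom} gives
\begin{align*}
E_{i+1,h}&=E_{i,2h}+E_{i,2h+1},\\
E_{i+1,2^{r-1}+h}&=
x_i\bigl(\beta_i(2h)E_{i,2h}+\beta_i(2h+1)E_{i,2h+1}\bigr).
\end{align*}
Extending $\iota_i$ by $x\mapsto x_i$, we get
\begin{equation}\label{eqiota}
\iota_{i+1}=\iota_i\circ\varphi_i,\qquad
E_{i+1,0}=E_{i,0}\,\iota_i(1+y_1),
\end{equation}
which proves (ii). By (\ref{eqMF}), we have
$W_a(s)=\overline\chi(\binom{2^a-1}{s})/F(s)$. The last assertion of Lemma
\ref{lembinom} thus gives $\Lambda_a(f_*)=u_a$. It follows that
$\Lambda_r(Rf_*)=S_0u_{r+1}=\Lambda_r(\lambda f_*)$. Both $Rf_*$ and $f_*$
lie in the linear span of $y_0,\dots,y_{2^r-1}$, on which $\Lambda_r$ is
injective.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmdet}} By Propositions
\ref{proppivot} and \ref{propLambda}, all elements inverted in the
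definition of $f_{i,m}$ have a unit of $\OO$ as constant term. The maps
$T_{i,\nu}$ are homogeneous of degree $1$ and $Rf_*=\lambda f_*$. Up to a
scalar, $f_{i,m}$ is therefore independent of $l$, and independent of $i$
for $i\geq r-1$.

For $m=\lfloor n/2^{i+1}\rfloor$, the element $\Lambda_{i+1}(f_{i,m})$ is
proportional to $u^{(i+1)}$. Hence $\theta_i=\xi(f_{i,m})$, up to a factor
$\chi(-1)$ if $i=0$. Since $\theta_i=\lambda_i$ when $m=0$, we have
$\theta_i=\lambda_ic_i(m)$. In particular, $c_i(m)$ is a unit of $\OO$. As
$\prod_{i<a}\lambda_i=1/F(2^a-1)$, Proposition \ref{proppivot} becomes
\begin{equation}\label{eqd}
d(n)=\omega(n)\prod_{i\geq0}
c_i\left(\lfloor n/2^{i+1}\rfloor\right)^{(-1)^{\nu_i(n)}}.
\end{equation}
Now multiply $d(0),\dots,d(n-1)$. The exponents of $c_i$ cancel on each
complete block $[2^{i+1}m,2^{i+1}(m+1))$. On the last, incomplete block
they add up to $\|n\|_i$.\hfill$\Box$

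\section{Modulo $8$}\label{sec8}

\noindent{\bf Proof of Theorem \ref{thm8}} Here $r=2$. Put
$$\langle\xi,\eta,\tau\rangle=
(1+\xi y_2)(1+\eta y_1)+\tau(y_3-y_1y_2)\in\B\ .$$
Multiplying two such elements adds their triples. We have
$\beta_i(h)=\alpha^{\nu_1(h)}\beta^{\nu_0(h)}$, where $(\alpha,\beta)$
equals $(\chi(3),1)$ for $i=1$ and $(\chi(-1),\chi(5))$ for $i\geq2$. For
$f=\langle\xi,\eta,\xi\eta t\rangle$, the definitions give
$$Pf=\langle\eta,1,\eta\rangle,\qquad
R_if=\xi\,\bigl\langle\eta(1+(\alpha-1)t),\ \beta,\
\eta(1+(\alpha\beta-1)t)\bigr\rangle.$$
With $\epsilon=(-1)^\nu$, the element $T_{i,\nu}f$ is thus proportional to
\begin{equation}\label{eq8}
\bigl\langle\eta(1+\epsilon(\alpha-1)t),\ 1+\epsilon(\beta-1),\
\eta(1+\epsilon(\alpha\beta-1)t)\bigr\rangle.
\end{equation}
The initial element $f_*=\langle\chi(3),\chi(5),\chi(-1)\rangle$ has $t=1$.
Let $t(m)$ be the parameter $t$ of $f_{i,m}$ for $i\geq1$, and put
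$\epsilon_j=(-1)^{\nu_j(m)}$. Two applications of (\ref{eq8}) give
\begin{equation}\label{eqxi8}
\xi(f_{i,m})=\bigl(1+\epsilon_1(\chi(5)-1)\bigr)
\bigl(1+\epsilon_0(\alpha-1)t(\lfloor m/2\rfloor)\bigr),
\end{equation}
where $\alpha=\chi(3)$ if $i=0$ and $\alpha=\chi(-1)$ if $i\geq1$.

If $\chi(-1)=1$ or $\chi(5)=1$, then (\ref{eq8}) preserves the value $t=1$,
and (\ref{eqxi8}) yields the first three columns. For $\tilde\chi$, we have
$\chi(-1)=\chi(5)=-1$ and $\chi(3)=1$. Then (\ref{eq8}) gives
$$1/t(m)=(1-2\epsilon_0)\bigl(1-2\epsilon_0t(\lfloor m/2\rfloor)\bigr).$$
Hence $1/t(m)=w(m)$, and (\ref{eqxi8}) yields the last column.\hfill$\Box$

\section{The influence of a distant digit}\label{secdigit}

From now on, we write $c(m)=c_r(m)$ and $f_m=f_{r,m}/\kappa(f_{r,m})$. Thus
$f_0=f_*$, and $f_{2m+\nu}$ is proportional to $T_\nu f_m$.

In this section and the next, we assume
$\chi\notin\{\chi_2,\chi_B,\chi_J\}$ and take $2^k$ to be the conductor of
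$\chi$. So either $\chi=\tilde\chi$ or $k\geq4$. Our goal is the following
statement.

\begin{prop}\label{propmemory}
For all $j\geq k$, we have
$(\xi(f_{2^j}),\eta(f_{2^j}))\neq(\xi(f_*),\eta(f_*))$.
\end{prop}

\subsection{Interactions between digits}

We identify an integer $s<2^a$ with the set $\{i:\nu_i(s)=1\}$. By M\"obius
inversion,
$$W_a(I)=\prod_{\emptyset\neq e\subset I}q_e,\qquad\text{where}\quad
q_e=\prod_{I\subset e}W_a(I)^{(-1)^{|e\setminus I|}}.$$
We call a set $e$ with $|e|\geq2$ an {\it edge}. Its {\it length} is
$\ell(e)=\max e-\min e$.

\begin{lem}\label{lemq}
For an edge $e$ of length $\ell$, we have $q_e=\chi(Q_e)$ for a $2$-adic
unit $Q_e$ with the following properties:

(i) $Q_e\equiv1+2^\ell\pmod{2^{\ell+1}}$ if $|e|=2$.

(ii) $Q_e\equiv1\pmod{2^{\ell+1}}$ if $|e|\geq3$.

(iii) $Q_e\equiv-1\pmod8$ if $e=\{i,i+1\}$ with $i\geq1$.

\noindent In particular, $q_e=1$ if $\ell\geq k$.
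\end{lem}

\noindent{\bf Proof} Let $i=\min e$ and $j=\max e$. Group the factors of
$q_e$ in fours, according to $I\setminus\{i,j\}$. This writes $q_e$ as a
product of $2^{|e|-2}$ terms $\chi(Q)^{\pm1}$ with
$$Q=\frac{(n+2^i+2^j)!\ n!}{(n+2^i)!\ (n+2^j)!}
=\prod_{m=n+1}^{n+2^i}\left(1+\frac{2^j}{m}\right),\qquad
\nu_i(n)=\nu_j(n)=0.$$
Exactly one $m$ in this range is divisible by $2^i$. It equals $2^im'$,
where $m'=\lfloor n/2^i\rfloor+1$ is odd. Hence
$Q\equiv1+2^\ell\pmod{2^{\ell+1}}$, which gives (i) and (ii). In case (iii),
we have $m'\equiv1\pmod4$, and exactly one $m$ is an odd multiple of
$2^{i-1}$. Thus $Q\equiv3\cdot5\equiv-1\pmod8$.\hfill$\Box$

\subsection{Proof of Proposition \ref{propmemory}}

For $\chi=\tilde\chi$ and $j\geq2$, we have $c(2^j)=w(2^j)$. The map
$w\mapsto2/w-1$ is injective and fixes $1$, while $w(1)=9$. Hence
$c(2^j)\neq1$, that is, $\xi(f_{2^j})\neq\xi(f_*)$.

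Let now $k\geq4$. We show that $\eta(f_{2^j})\neq\eta(f_*)$. Put
$$z=r-2\geq1,\qquad b=r+j,\qquad V=\{z+2,\dots,b-1\},$$
and write $u=u_{b+1}=u'+x_bu''$. For $Y\subset\{0,\dots,b-1\}$, let
$$\rho(Y)=\frac{[x^Y]\,u'^2/u''}{[x^Y]\,u''}\ ,$$
where $[x^Y]$ extracts the coefficient of $\prod_{i\in Y}x_i$. The elements
$\Lambda_r(f_{2^j})$ and $\Lambda_r(f_*)$ are proportional to $S_0^jS_1u$
and $S_0^jS_0u$. By Proposition \ref{propLambda}(i),
$$\eta(f_{2^j})/\eta(f_*)=\rho(V\cup\{z\})/\rho(V).$$
We shall expand $\rho(V\cup\{z\})-\rho(V)$ as a sum with a unique term of
least valuation.

\medskip
\noindent{\it The expansion.} Let $A$ be a set of edges contained in
$Y\cup\{b\}$. Its {\it clusters} are the connected components of the
hypergraph on $Y$ formed by the sets $e\setminus\{b\}$, $e\in A$. A cluster
is {\it marked} if it contains $e\setminus\{b\}$ for some $e\in A$ with
$b\in e$. Let $\mu(A)$ be the number of marked clusters and $\mu'(A)$ the
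number of the others. Put $t=q_{\{b\}}$. We claim that
$$[x^Y]\,u'^\alpha(u''/t)^\beta=\prod_{i\in Y}q_{\{i\}}
\sum_A(\alpha+\beta)^{\mu'(A)}\beta^{\mu(A)}\prod_{e\in A}(q_e-1).$$
For $\alpha,\beta\in\mathbb N$, the left side is a sum over colourings of
$Y$ with $\alpha+\beta$ colours. An edge $e\not\ni b$ contributes a factor
$q_e$ when it is monochromatic. An edge $e\ni b$ does so when
$e\setminus\{b\}$ is monochromatic in one of the last $\beta$ colours.
Expanding $q_e=1+(q_e-1)$ gives the claim. Both sides are polynomials in
$\alpha,\beta$, because $u'$ and $u''/t$ have constant term $1$. The claim
thus holds for all integers $\alpha,\beta$.

Take the quotient of the cases $(\alpha,\beta)=(2,-1)$ and $(0,1)$. With
$p_e=1-1/q_e$ and $p^A=\prod_{e\in A}p_e$, we obtain
$$t^2\rho(Y)=\sum_A(-1)^{\mu(A)}p^A\prod_{e\notin A}(1-p_e)
=\sum_A\gamma(A)p^A,$$
where
$$\gamma(A)=\sum_{A'\subset A}(-1)^{|A\setminus A'|+\mu(A')}.$$
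The integer $\gamma(A)$ does not depend on $Y$, and it is even if
$A\neq\emptyset$. We conclude that
\begin{equation}\label{eqdiff}
t^2\bigl(\rho(V\cup\{z\})-\rho(V)\bigr)=\sum_A\gamma(A)p^A,
\end{equation}
summed over the sets $A$ of edges in $V\cup\{z,b\}$ having at least one
edge through $z$.

\medskip
\noindent{\it Valuations of edges.} The number $\zeta=\chi(5)$ has order
$2^{k-2}$ and generates $K$. We have $v(1-\zeta^{2^sn})=2^s$ for $n$ odd
and $s<k-2$. Moreover, $-1$ is an even power of $\zeta$. For edges in
$V\cup\{z,b\}$, Lemma \ref{lemq} therefore gives $p_e=0$ if
$\ell(e)\geq k$, and otherwise
$$\begin{array}{ll}
v(p_e)\geq2&\text{if }\ell(e)=1,\\
v(p_e)=2^{\ell(e)-2}&\text{if }|e|=2\text{ and }\ell(e)\geq2,\\
v(p_e)\geq2^{\ell(e)-1}\quad&\text{if }|e|\geq3.
\end{array}$$
Call $2v(p_e)-\ell(e)$ the {\it excess} of $e$. The edges $\{i,i+2\}$ have
excess $0$. The edges $\{i,i+3\}$ have excess $1$, since $k\geq4$. All
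other edges have excess at least $2$.

\medskip
\noindent{\it The term of least valuation.} Consider a non-zero term of
(\ref{eqdiff}) and an edge $e\in A$ through $z$. Since $b-z>k$, no edge of
$A$ contains both $b$ and $z$. As $\gamma(A)\neq0$, adding $e$ changes
$\mu(A')$ for some $A'\subset A\setminus\{e\}$. So $e$ contains vertices
$z_1,z_2$ lying in two different marked clusters of $A'$.

For $s=1,2$, there is thus a chain in $A'$ from $b$ to $z_s$. By this we
mean a sequence of distinct edges, each meeting the next, of which the
first contains $b$ and the last contains $z_s$. We choose each chain
within its own cluster together with $b$, so the two chains have no edge
in common. The lengths along the chain to $z_s$ add up to at least $b-z_s$.

Suppose first that $z\notin\{z_1,z_2\}$. Then $|e|\geq3$ and
$\ell=\ell(e)\geq3$. We have $(z_1-z)+(z_2-z)\leq2\ell-1$, and hence
$$2v(p^A)\geq(b-z_1)+(b-z_2)+2^\ell\geq2(b-z)+2^\ell-2\ell+1\geq2(b-z)+3.$$

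Suppose now that $z_1=z$, say. Appending $e$ to the second chain gives two
chains from $b$ to $z$ with no common edge. At most one of their two first
edges is $\{b-2,b\}$, and at most one of their two last edges is
$\{z,z+2\}$. The total excess is therefore at least $2$, and
$$2v(p^A)\geq2(b-z)+2.$$
In case of equality, $A$ is the union of the two chains, and each has total
length $b-z$. The first edges are then $\{b-2,b\}$ and $\{b-3,b\}$, the
last edges are $\{z,z+2\}$ and $\{z,z+3\}$, and all others have the form
$\{i,i+2\}$. Both chains are thus decreasing paths. They start with
$b,b-2$ and $b,b-3$, descend by steps of $2$ until they reach
$\{z+2,z+3\}$, and end at $z$. This determines a single cycle $A_0$, which
does satisfy $v(p^{A_0})=b-z+1$.

For a proper subset $A'$ of $A_0$, the number $\mu(A')$ is the number of
edges of $A'$ through $b$. If the same held for $A_0$, the alternating sum
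$\gamma(A_0)$ would vanish. But $\mu(A_0)$ is $1$ instead of $2$, so
$\gamma(A_0)=-2$. All coefficients in (\ref{eqdiff}) are even. The sum thus
has valuation exactly $v(2)+b-z+1$, and it is non-zero.\hfill$\Box$

\section{Prime divisors}\label{secprimes}

Fix $\mathcal P$, and let $\Gamma\subset K^*$ be the group of elements
which are units at all prime ideals not lying above $\mathcal P$. It is
finitely generated and contains the roots of unity of $K$. We use the
following theorem of Evertse and of van der Poorten and Schlickewei, see
\cite{E,ESS}:

\medskip
{\it Given $a_1,\dots,a_s\in K^*$, the equation $a_1z_1+\dots+a_sz_s=0$
has, up to a common factor, only finitely many solutions in $\Gamma^s$ for
which no proper non-empty subsum vanishes.}

\subsection{Long runs of zeros}

Let $\B_\OO$ be the $\OO$-span of the monomials of $\B$. It contains all
$f_m$. Put $\sigma=\dim\B$ and $\hat R=\lambda^{-1}R$, so that
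$\hat Rf_*=f_*$.

\begin{lem}\label{lemcontract}
We have $\hat R^{rt}\B_\OO\subset\OO f_*+\pi^t\B_\OO$ for all $t\geq1$. The
characteristic polynomial of $\hat R$ is congruent to
$X^\sigma-X^{\sigma-1}$ modulo $\pi$.
\end{lem}

\noindent{\bf Proof} Since $\hat Rf_*=f_*$, both assertions follow from the
case $t=1$. We work modulo $\pi$, where $\lambda$ and all $\beta_r(h)$
equal $1$. For $0\leq j\leq r$ and $h<2^{r-j}$, let $Y_{j,h}$ be the sum of
all $y_{h'}$ with $\lfloor h'/2^j\rfloor=h$. For $j<r$, $h<2^{r-j-1}$ and
$\nu\in\{0,1\}$, we have
$$(1+y_1)\varphi_r(Y_{j,h+\nu2^{r-j-1}})=x^\nu Y_{j+1,h}\ .$$
Let $\B_j$ be the product of $Y_{j,0}$ with the algebra generated by the
quotients $Y_{j,h}/Y_{j,0}$. The formula shows $R\B_j\subset\B_{j+1}$. Now
$\B_0$ is the whole algebra, and $\B_r$ is spanned by $Y_{r,0}\equiv f_*$.
\hfill$\Box$

\begin{lem}\label{lemunit}
There is an integer $J$, depending only on $\chi$ and $\mathcal P$, with
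the following property. Let $f\in\B_\OO$, let $\psi:\B_\OO\to\OO$ be linear
and put $z_j=\psi(\hat R^jf)$. If $z_0,\dots,z_J$ are units of $\OO$ whose
ratios lie in $\Gamma$, then $z_j=z_J$ for all $j\geq J$.
\end{lem}

\noindent{\bf Proof} The Cayley--Hamilton theorem gives relations
$\sum_{l=0}^\sigma a_lz_{j+l}=0$ with fixed coefficients. By Lemma
\ref{lemcontract}, $a_\sigma$ and $a_{\sigma-1}$ are units, and the other
$a_l$ are divisible by $\pi$. Suppose that $z_j,\dots,z_{j+\sigma}$ are
units with ratios in $\Gamma$. Split the non-zero terms of the relation
into minimal vanishing subsums. Reduction modulo $\pi$ shows that the terms
$l=\sigma$ and $l=\sigma-1$ lie in the same subsum. Hence
$z_{j+\sigma}/z_{j+\sigma-1}$ belongs to a finite set depending only on
$\chi$ and $\mathcal P$.

Choose $t$ such that no element $\neq1$ of this set is congruent to $1$
modulo $\pi^t$, and put $J=rt+2\sigma$. Lemma \ref{lemcontract} gives
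$z_{j+1}\equiv z_j\pmod{\pi^t}$ for $j\geq rt$. Therefore
$z_{j+\sigma}=z_{j+\sigma-1}$ for $rt\leq j<rt+\sigma$. The differences
$z_{j+1}-z_j$ satisfy the same recurrence of order $\sigma$. Since $\sigma$
consecutive differences vanish, so do all later ones.\hfill$\Box$

\medskip
We call $m'$ a {\it descendant of depth $l$} of $m$ if
$\lfloor m'/2^l\rfloor=m$.

\begin{prop}\label{propdesc}
There is an integer $l_0$ such that every $m\geq0$ has a descendant $m'$ of
depth at most $l_0$ with $c(m')\notin\Gamma$.
\end{prop}

\noindent{\bf Proof} Proposition \ref{propLambda} gives
$\kappa(Rf)=\xi(f)\kappa(f)$ and $\xi(Pf)=\eta(f)$. In particular,
$c(m)=\xi(f_m)/\lambda$. The function $\xi$ turns products into sums, and
$T_0f\cdot T_1f=-(Pf)^2$. Hence
\begin{equation}\label{eqeta}
c(2m)+c(2m+1)=2\eta(f_m)/\lambda.
\end{equation}

Fix $j_0\geq\max(2J,k)$. By Lemma \ref{lemcontract}, $f_{2^tm}$ tends
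$\pi$-adically to $f_*$ as $t\to\infty$, uniformly in $m$. On the elements
$f_m$, the maps $T_\nu$ invert only units of $\B_\OO$, so they preserve
congruences. Setting $m_1=2^{t+1}m+1$, we see that $f_{2^{j_0}m_1}$ tends
uniformly to $f_{2^{j_0}}$. By Proposition \ref{propmemory}, we can thus
fix $t$, independent of $m$, such that
\begin{equation}\label{eqneq}
(\xi(f_{2^{j_0}m_1}),\eta(f_{2^{j_0}m_1}))\neq(\xi(f_*),\eta(f_*)).
\end{equation}

We show that $l_0=t+2J+2$ works. Otherwise, for some $m$, the function $c$
takes values in $\Gamma$ on all descendants of $m_1$ of depth at most
$2J+1$. Put $g_j=\hat R^jf_{m_1}$, which is proportional to $f_{2^jm_1}$.
We have $\kappa(g_{j+1})/\kappa(g_j)=c(2^jm_1)$. By Lemma \ref{lemunit},
$\kappa(g_j)$ is constant for $j\geq J$. So $c(2^jm_1)=1$ and
$\xi(g_j)=\xi(f_*)$ for $j\geq J$.

For $j\geq J$, equation (\ref{eqeta}) now gives
$$\kappa(g_j)\bigl(2\eta(g_j)/\lambda-1\bigr)=\kappa(g_J)\,c(2^{j+1}m_1+1).$$
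The left side is a linear form in $g_j$. Lemma \ref{lemunit}, applied to
$f=g_J$, shows that $\eta(g_j)$ is constant for $j\geq2J$. Its value is its
limit $\eta(f_*)$. Taking $j=j_0$ contradicts (\ref{eqneq}).\hfill$\Box$

\subsection{Intervals with a common prime divisor}

\begin{lem}\label{lemcorank}
Let $i\geq r$ and $m\geq1$. If a prime ideal $\mathfrak p$ of $K$ divides
$\det M(2^im)$, then it divides $\det M(n)$ whenever $|n-2^im|<2^{i-r}$.
\end{lem}

\noindent{\bf Proof} We work over the residue field of $\mathfrak p$. The
corank of $M(n)$ changes by at most $1$ when $n$ changes by $1$. It is thus
enough to show that $M(2^im)$ has corank at least $2^{i-r}$.

Choose $a$ with $2^a\geq2^im$ and write $u_a=\sum_hx^{2^ih}V_h$ with
$V_h\in A_i$. The leading submatrix of $H(u_a)$ of size $2^im$ consists of
blocks $H(G_{h,h'})$, $0\leq h,h'<m$, where each $G_{h,h'}$ is zero or one
of the $V$'s. By (\ref{eqMH}), $M(2^im)$ has the same corank as the linear
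endomorphism $G=(G_{h,h'})$ of $A_i^m$. Since $G$ is not invertible and
$A_i$ is local, the matrix $\kappa(G)$ of constant terms has a kernel
vector $\mathbf e\neq0$.

Let $X=x_{i-r}\cdots x_{i-1}$. As $q_e=1$ for edges of length at least $k$,
we have $W_a(2^ih+s)=W_a(2^ih)W_a(s)$ for $s<2^{i-r}$. This means that
$XV_h=\kappa(V_h)XV_0$, and so $XG=XV_0\,\kappa(G)$. Hence $G$ annihilates
the $2^{i-r}$ independent vectors $x^sX\mathbf e$, $s<2^{i-r}$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmprimes}} Call $n$ smooth if
$\det M(n)\in\Gamma$, and put $b_0=l_0+r+2$. Consider a dyadic interval
$I=[2^bm,2^b(m+1))$ with $b\geq b_0$. Proposition \ref{propdesc} gives a
descendant $m'$ of $m$, of depth $l\leq l_0$, with $c(m')\notin\Gamma$. Put
$i=b-l-1\geq r+1$ and $n_s=2^{i+1}m'+2^is$ for $s=0,1,2$. Then
$[n_0,n_2)\subset I$.

By (\ref{eqd}), the quotient
$$\frac{\det M(n_1)^2}{\det M(n_0)\det M(n_2)}
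=\prod_{n_0\leq n<n_1}\frac{d(n)}{d(n+2^i)}$$
equals $c(m')^{2^{i+1}}$ times a root of unity. Indeed, the factors $c_j$
with $j>i$ are constant on $[n_0,n_2)$, and those with $j<i$ cancel on each
half of this interval. One of the three determinants is therefore divisible
by a prime ideal not lying above $\mathcal P$. By Lemma \ref{lemcorank},
$I$ contains a dyadic interval of length $2^{i-r-1}\geq2^{b-b_0}$ without
smooth integers.

So, when $I$ is cut into $2^{b_0}$ equal parts, at least one part contains
no smooth integer. By induction on $t$, the interval $[0,2^{b_0t})$
contains at most $(2^{b_0}-1)^t$ smooth integers. The theorem follows with
$1-\delta=\log_2(2^{b_0}-1)/b_0$.\hfill$\Box$

\section{Recurrence matrices}\label{secrec}

The character $\chi$ is again arbitrary. Sequences with finitely many
non-zero terms belong to $\mathcal R$. When checking stability under the
shift maps, we may therefore disregard all terms of index less than $r$.

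\medskip
\noindent{\bf Proof of Theorem \ref{thmrec}} The blocks of
$\Mult(u'+x_iu'')$ are $\Mult(u')$, $\Mult(u'')$ and $0$. For either sign,
(\ref{eqiota}) thus shows that the sequences
$\bigl(\Mult(E_{i,0}^{\pm1}\iota_i(f))\bigr)_i$, $f\in\B$, form a stable
space. Taking $f=f_*^{\pm1}$ gives $(\Mult(u_a)^{\pm1})_a\in\mathcal R$.
Next, keep in $\Phi^{\pm1}$ only the entries of index $s<2^i$ with
$\lfloor2^{r-i}s\rfloor=h$. By Lemma \ref{lembinom}, the resulting $2^r$
sequences span a stable space, so $\Phi^{\pm1}\in\mathcal R$. Finally,
$\Pi\in\mathcal R$, and $F(2^a-1)$ is geometric for $a\geq r$. The first
assertion now follows from (\ref{eqMH}).

Theorems \ref{thmdet}, \ref{thm8} and \ref{thmprimes} show that (i) and
(ii) are equivalent, and (iii) trivially implies (iv).

That (i) implies (iii) is contained in \cite{B}; we give a short proof.
Under (i), we have $t=1$ in (\ref{eq8}), so the set of all $f_m$ is finite.
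Write $H(u)=L(u)D(u)L(u)^T$. By (\ref{eqschur}), $D(u)$ has diagonal blocks
$D(S_0u)$ and $D(S_1u)$, and
$$L(u)=\begin{pmatrix}L(S_0u)&0\\
\Mult(u'/u'')^TL(S_0u)&L(S_1u)\end{pmatrix}.$$
Hence the sequences $\bigl(D(\Lambda_if_m)\bigr)_i$ span a
finite-dimensional stable space. So do the sequences
$\bigl(\Mult(\iota_ig)^TL(\Lambda_if_m)\bigr)_i$ with $g\in\B$. Taking
$m=0$, $g=1$ and using (\ref{eqMH}), we get $L,D\in\mathcal R$, and then
$U=DL^T\in\mathcal R$.

It remains to show that (iv) implies (ii). The coefficients of a recurrence
matrix lie in a finitely generated subring of $\mathbb C$. As generators,
take the initial terms of a basis of a stable space and the entries of the
shift maps in this basis. By the Nullstellensatz, the $K$-algebra generated
by these numbers has a $K$-homomorphism to $\overline{\mathbb Q}$. If the
coefficients lie in $K$, they are therefore all integral outside one finite
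set of prime ideals.

The diagonal of $U$ is $D$. We also have $D^{-1}=L^TM^{-1}L$ in each size
$2^a$, and $M(2^a)^{-1}$ is integral. So (iv) implies that all $d(n)$, or
all $1/d(n)$, are integral outside a finite set of prime ideals. Since
$\prod_{n<2^a}d(n)$ is a root of unity for every $a$, all $d(n)$ are then
units outside this set. This gives (ii).\hfill$\Box$

\end{document}
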